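\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Ha}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}

\title[Minimizing movements for surface diffusion with elasticity]{A short proof of the convergence of minimizing movements for anisotropic surface diffusion with elasticity in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kubin's theorem that a minimizing movements scheme of Cahn--Taylor type converges to a classical solution of anisotropic surface diffusion with elasticity in the plane. The Euler--Lagrange equation of every step is solved in one fixed compact set of graphs, and a calibration identifies the solution with the minimizer. No regularity theory for almost minimizers of the perimeter is used. The convergence holds in $C^4$, uniformly in time, and persists as long as the solution is regular.
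\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Kubin \cite{Kubin}, on the approximation of anisotropic surface diffusion with elasticity by minimizing movements.

The equation describes a void $F$ in a stressed elastic body $\Omega\subset\R^2$. The boundary of the void moves because atoms migrate along it, as in the model of Mullins \cite{Mullins}. The free energy is
\[
P_\varphi(F)+\int_{\Omega\setminus F}Q(e(u_F))\,dz,\qquad P_\varphi(F):=\int_{\pa^*F}\varphi(\nu_F)\,d\Ha^1 .
\]
Here $\varphi$ is a norm, smooth away from the origin, with $D^2\varphi(\nu)\nu^\perp\cdot\nu^\perp\ge c_\varphi>0$ for $|\nu|=1$. The strain is $e(u)=\frac12(\nabla u+\nabla u^T)$, and $Q(B)=\frac12\mathbb CB:B$ is a positive definite quadratic form on symmetric matrices. The equilibrium $u_F$ minimizes $\int_{\Omega\setminus F}Q(e(u))$ among the $u\in H^1(\Omega\setminus\overline F,\R^2)$ equal to a given $w_0$ on $\pa\Omega$. With $V_t$ the outer normal velocity and $\kappa^\varphi$ the anisotropic curvature, the law of motion is
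\begin{equation}\label{flow}
V_t=\Delta_\tau\big(\kappa^\varphi_{E_t}-Q(e(u_{E_t}))\big)\quad\text{on }\pa E_t .
\end{equation}
We call a family $E_t\Subset\Omega$ a \emph{classical solution} if $\pa E_t$ is parametrized by embeddings of class $C^0([0,T],C^4)\cap C^1([0,T],C^0)$ and \eqref{flow} holds at every point.

Without elasticity, short-time existence is classical; see \cite{EG,EMS}. For \eqref{flow} it is due to Fusco, Julin and Morini \cite{FJM18}, who treated the isotropic three-dimensional problem in \cite{FJM20}. Minimizing movements were applied in \cite{FFLM} to a curvature regularization of \eqref{flow} for graphs. For general sets, Cahn and Taylor \cite{CT} proposed a scheme built on
\begin{equation}\label{dist}
d_{H^{-1}}(F,E):=\sup_{\|\pa_\tau\phi\|_{L^2(\pa E)}\le1}\int_{\R^2}(\phi\circ\pi_E)(\chi_F-\chi_E)\,dz,
\end{equation}
where $\pi_E$ is the projection onto $\pa E$. Cicalese, Fusco, Julin and Kubin \cite{CFJK} proved that it converges to surface diffusion in $\R^3$, once each step is confined to a neighborhood of the previous boundary. Kubin \cite{Kubin} adapted their method to \eqref{flow}, using the following scheme.

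Fix $K_{el},\beta>0$ and a time step $h>0$. The elastic energy is replaced by
\[
\mathcal E_h(F):=\min_{u\in\mathcal A_h}\int_{\Omega\setminus F}Q(e(u))\,dz,
\]
where
\[
\mathcal A_h:=\big\{u:\ \|u\|_{C^{3,1/4}(\Omega)}\le K_{el},\ \|\nabla^4u\|_{C^{0,1/4}(\Omega)}\le K_{el}h^{-1/4},\ u|_{\pa\Omega}=w_0\big\}.
\]
This class is empty, and the scheme undefined, unless $w_0\in C^{4,1/4}(\pa\Omega)$. We therefore assume this regularity, which is implicit in \cite{Kubin}. Write $\I_\beta(\Gamma)$ for the closed $\beta$-neighborhood of $\Gamma$. The incremental problem starting from $E$ is
\begin{equation}\label{step}
\min\Big\{P_\varphi(F)+\mathcal E_h(F)+\frac1{2h}d_{H^{-1}}(F,E)^2:\ F\Delta E\subset\I_\beta(\pa E)\Big\}.
\end{equation}
Set $E^{h,\beta}_0=E_0$, let $E^{h,\beta}_{kh}$ be any minimizer of \eqref{step} with $E=E^{h,\beta}_{(k-1)h}$, and put $E^{h,\beta}_t=E^{h,\beta}_{kh}$ for $t\in[kh,(k+1)h)$.

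The result is \cite[Theorem 1.1]{Kubin}, with $H^4$ strengthened to $C^4$.

\begin{theorem}\label{main}
Let $E_0\Subset\Omega$ be bounded open sets of class $C^5$. For every sufficiently large $K_{el}$ there are $T,\beta_0,\sigma_1,C_0>0$ such that the following holds. Given $\beta\in(0,\beta_0)$, there is $h_0>0$ such that for $h\le h_0$ the scheme is well defined on $[0,T]$ and, for all $t\in[0,T]$,
\begin{gather*}
\pa E^{h,\beta}_t=\{x+f^{h,\beta}(t,x)\nu_{E_0}(x):x\in\pa E_0\},\\
\|f^{h,\beta}(t)\|_{C^4(\pa E_0)}\le C_0,\qquad \|f^{h,\beta}(t)\|_{L^\infty(\pa E_0)}\le\sigma_1 .
\end{gather*}
As $h\to0$, the functions $f^{h,\beta}$ converge to a function $f^\beta$ in the norm of $L^\infty([0,T],C^4(\pa E_0))$, and hence in that of $L^\infty([0,T],H^4(\pa E_0))$. The normal graphs of $f^\beta(t)$ bound a classical solution of \eqref{flow} on $[0,T]$ with initial datum $E_0$. The limit depends neither on $\beta$ nor on the choice of the minimizers.
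\end{theorem}

Let us describe the strategy. The proofs in \cite{CFJK,Kubin} start from a minimizer of \eqref{step} and improve its regularity. They show that it is a $\Lambda$-minimizer of the perimeter, apply $\eps$-regularity, and derive a hierarchy of Sobolev estimates from the first variation. The constants deteriorate at each step, so a further inequality, linking three consecutive sets, is needed to iterate. We go in the opposite direction: we construct a regular set and prove that it is the minimizer. There are three points.
\begin{itemize}
\item A minimizer of \eqref{step} remains one when the elastic energy density is frozen. The frozen density is bounded in $C^{2,1/4}$ by the definition of $\mathcal A_h$, and the a priori estimate uses nothing else about it.
\item In suitable coordinates, the frozen Euler--Lagrange equation is a perturbation of the implicit Euler step for $\pa_t+\pa_x^4+1$. That step preserves an explicit convex bounded subset of $C^{4,1/4}$ (Lemma \ref{invariant}). Schauder's fixed point theorem gives a solution in the same set, so no constant deteriorates.
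\item A solution of the frozen equation is the only minimizer of the frozen problem among sets of finite perimeter (Lemma \ref{calibration}). This follows from three applications of the divergence theorem and a slicing argument.
\end{itemize}
The $C^{4,1/4}$ bound makes the constraints in $\mathcal A_h$ inactive already for small $h>0$. An $L^2$ energy estimate then shows that the discrete flows form a Cauchy family. The existence theory for \eqref{flow} is not used, nor is any lemma of \cite{CFJK,Kubin}.

Several ingredients come from earlier work. Treating the elastic term as a forcing is the idea of \cite{FJM18}, and Lemma \ref{elastic}(ii) is a version of Lemma 3.2 there. The description of $d_{H^{-1}}$ in Section \ref{sec:dist} and the plan of restarting the scheme in Section \ref{sec:global} are from \cite{CFJK}. The tilt excess and the splitting into good and bad normal slices belong to the relative energy method \cite{FH,FHLS}; see also \cite{HL}. For the Mullins--Sekerka scheme, \cite[Lemma 3.1]{FJM26} calibrates the previous set to obtain $\Lambda$-minimality, whereas we calibrate the new set to obtain uniqueness. Lemma \ref{invariant} is a one-step form of maximal regularity in H\"older spaces; see \cite{DG,Lunardi} for continuous time and \cite{AS} for difference schemes.

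Section \ref{sec:notation} fixes notation and coordinates, and Section \ref{sec:setting} writes the problem in these coordinates. Section \ref{sec:step} treats one step of the scheme and Section \ref{sec:iteration} treats sequences of steps. Theorem \ref{main} is proved in Section \ref{sec:proof}. In Section \ref{sec:global} we recover the convergence on the whole interval of existence.

\section{Notation and useful formulas}\label{sec:notation}

Throughout, $\alpha=\frac14$, and sets that differ by a null set are identified. Constants $C$ depend only on the data $\Omega,E_0,\varphi,\mathbb C,w_0$, unless a further dependence is displayed.

For a set $E$ of class $C^2$ we denote by $\nu_E$ the outer normal, by $\pa_\tau$ the derivative in the direction $\nu_E^\perp$, by $\kappa_E=\div_\tau\nu_E$ the curvature, and by $d_E$ the signed distance, negative in $E$. By homogeneity, $D^2\varphi(\nu)=\omega(\nu)\,\nu^\perp\otimes\nu^\perp$ for $|\nu|=1$, with $\omega\ge c_\varphi$ smooth. The anisotropic curvature is
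\begin{equation}\label{kappa}
\kappa_E^\varphi=\omega(\nu_E)\kappa_E=\div\big(\nabla\varphi(\nabla d_E)\big)\quad\text{on }\pa E .
\end{equation}

\subsection{Regular sets near $E_0$}\label{sec:chart}
Parametrize $\pa E_0$ by $x=\int\omega(\nu_{E_0})^{-1/4}\,d\Ha^1$. This gives a finite union of circles $\T$ and a $C^5$ parametrization $\gamma_0:\T\to\pa E_0$ with
\begin{equation}\label{speed}
|\gamma_0'|^4=\omega(\nu_{E_0}\circ\gamma_0).
\end{equation}
Since $\nu_{E_0}$ is only $C^4$, we measure heights along a smooth unit field $N:\T\to\R^2$ with $N\cdot(\nu_{E_0}\circ\gamma_0)>0$. For small $y_0$, the map $\Xi(x,y)=\gamma_0(x)+yN(x)$ is a $C^5$ embedding of $\T\times[-y_0,y_0]$ into $\Omega$. Let
\[
U:=\{f\in C^4(\T):\|f\|_{C^4}\le\delta\},
\]
with the topology of $C^4$. The number $\delta>0$ will be reduced finitely many times, depending only on the data.

Fix $\eta\in C_c^\infty(-y_0,y_0)$ with $\eta(0)=1$. For $f\in U$ let $\Phi_f$ be the diffeomorphism of $\overline\Omega$ that sends $\Xi(x,y)$ to $\Xi(x,y+\eta(y)f(x))$ and is the identity elsewhere. It is affine in $f$. Set
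\[
E[f]:=\Phi_f(E_0),\qquad \gamma_f:=\gamma_0+fN .
\]
Then $\gamma_f$ parametrizes $\pa E[f]$. We write $\nu_f,\kappa_f,\kappa^\varphi_f$ for the normal and the curvatures of $E[f]$ composed with $\gamma_f$, and $d_f,\pi_f$ for $d_{E[f]},\pi_{E[f]}$. The set $E[f]\Delta E[g]$ lies between the two graphs, so
\begin{equation}\label{between}
E[f]\Delta E[g]\subset\I_{\|f-g\|_\infty}(\pa E[g]).
\end{equation}

The map $(x,t)\mapsto\gamma_f(x)+t\nu_f(x)$ depends continuously in $C^3$ on $f\in U$. Hence we can fix $r\in(0,1)$, and then $\delta\le r/2$, so that for all $f\in U$ it embeds $\T\times[-4r,4r]$ into $\Omega$, and $4r|\kappa_f|\le\frac12$. Its inverse $(\gamma_f^{-1}\circ\pi_f,d_f)$ is defined on $\mathcal N:=\I_{3r}(\pa E_0)\supset\I_{2r}(\pa E[f])$, and $\nabla d_f=\nu_{E[f]}\circ\pi_f$. By the inverse function theorem,
\begin{equation}\label{cont}
f\mapsto\big(d_f,\ \pi_f,\ \kappa_{E[f]}\circ\pi_f\big)\ \text{ is continuous from $U$ to }C^4(\mathcal N)\times C^3(\mathcal N)\times C^2(\mathcal N).
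\end{equation}
Reducing $\delta$, we may assume that this map is bounded and that, for all $f,g\in U$, the map $\pi_g\circ\gamma_f:\T\to\pa E[g]$ is a diffeomorphism and
\begin{equation}\label{close}
|\nabla d_f-\nabla d_g|^2\le\tfrac12,\quad\text{that is,}\quad\nabla d_f\cdot\nabla d_g\ge\tfrac34\qquad\text{on }\mathcal N .
\end{equation}
Thus $d_f$ increases along the normal segments of $E=E[g]$. In the normal coordinates $z=x+t\nu_E(x)$, with $x\in\pa E$ and $|t|<2r$, we therefore have
\begin{equation}\label{subgraph}
E[f]=\{t<\psi(x)\},\qquad\text{where }\ \psi\circ\pi_g\circ\gamma_f=d_g\circ\gamma_f .
\end{equation}
In these coordinates $dz=(1+t\kappa_E)\,dt\,d\Ha^1$, and $\frac12\le1+t\kappa_E\le\frac32$.

\subsection{Sets of finite $\varphi$-perimeter}
The one-homogeneous function $\tilde\varphi=\varphi-c_\varphi|\cdot|$ has nonnegative Hessian away from the origin, so it is convex. The inequality $\tilde\varphi(\nu)\ge\nabla\tilde\varphi(n)\cdot\nu$ reads
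\begin{equation}\label{convex}
\varphi(\nu)-\nabla\varphi(n)\cdot\nu\ge\tfrac{c_\varphi}2|\nu-n|^2\qquad\text{for }|\nu|=|n|=1 .
\end{equation}

We use two textbook facts about a set $G$ of finite perimeter. The first is the divergence theorem for Lipschitz vector fields. The second is Vol'pert's slicing theorem \cite[Theorem 3.108]{AFP}. In the normal coordinates of $E=E[g]$ (see \cite[Proposition 17.1]{Maggi} for the change of variables) it gives the following.
\begin{itemize}
\item[(S)] For a.e.\ $x\in\pa E$, the function $t\mapsto\chi_G(x+t\nu_E(x))$ agrees a.e.\ in $(-2r,2r)$ with a step function. Its upward jumps occur at points of $\pa^*G$ where $\nu_G\cdot\nu_E(x)<0$.
\end{itemize}

\subsection{Interpolation inequalities}
Let $A:=\pa_x^4+1$ on $\T$. For every $\eps>0$,
\begin{equation}\label{interp}
\|f\|_{C^4}\le C\|f\|_\infty^{1/17}\|f\|_{C^{4,\alpha}}^{16/17},\qquad
\|f\|_{C^{3,\alpha}}\le\eps\|Af\|_{L^2}+C(\eps)\|f\|_{L^2}.
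\end{equation}
The first is the usual interpolation of H\"older norms. The second holds because $H^4(\T)$ embeds compactly in $C^{3,\alpha}(\T)$.

\section{Setting of the problem}\label{sec:setting}

\subsection{The $H^{-1}$ term}\label{sec:dist}
Let $E=E[g]$ with $g\in U$, and let $G\Delta E\subset\I_r(\pa E)$. In normal coordinates the integral defining $d_{H^{-1}}(G,E)$ equals $\int_{\pa E}\phi\,\xi_{G,E}\,d\Ha^1$, where
\[
\xi_{G,E}(x):=\int_{-r}^r(\chi_G-\chi_E)(x+t\nu_E(x))\,(1+t\kappa_E(x))\,dt .
\]
So $d_{H^{-1}}(G,E)$ is finite exactly when $\xi_{G,E}$ has zero mean on each component of $\pa E$. In that case an integration by parts gives
\begin{equation}\label{primitive}
d_{H^{-1}}(G,E)=\|\pa_\tau^{-1}\xi_{G,E}\|_{L^2(\pa E)},
\end{equation}
where $\pa_\tau^{-1}$ denotes the primitive with zero mean on each component.

If $F=E[f]$ with $f\in U$, then $\xi_{F,E}=\psi+\frac12\kappa_E\psi^2$ by \eqref{subgraph}. Since $d_g\circ\gamma_g=0$, this can be written as
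\begin{equation}\label{xi}
\xi_{F,E}\circ\pi_g\circ\gamma_f=b_{g,f}\,(f-g),
\end{equation}
with
\[
b_{g,f}:=\Big[\big(1+\tfrac12d_g\,(\kappa_E\circ\pi_g)\big)\circ\gamma_f\Big]\int_0^1\nabla d_g(\gamma_{g+s(f-g)})\cdot N\,ds .
\]

\subsection{Elastic energy}
We recall the Schauder estimate for elliptic systems \cite{ADN}. Let $D$ be a bounded open set of class $C^5$, let $\Gamma$ be a union of components of $\pa D$, and let $H=\{\phi\in H^1(D,\R^2):\phi|_\Gamma=0\}$. Let $k\in\{3,4\}$, let $\mathbb A,B\in C^{k-1,\alpha}(\overline D)$, and suppose that $\int_D\mathbb A\nabla\phi:\nabla\phi\ge c\|\phi\|_{H^1}^2$ on $H$, with $c>0$. If $v\in H^1(D,\R^2)$ satisfies $\int_D(\mathbb A\nabla v-B):\nabla\phi=0$ for all $\phi\in H$, then
\begin{equation}\label{schauder}
\|v\|_{C^{k,\alpha}(\overline D)}\le C\big(D,c,\|\mathbb A\|_{C^{k-1,\alpha}}\big)\big(\|B\|_{C^{k-1,\alpha}(\overline D)}+\|v\|_{C^{k,\alpha}(\Gamma)}\big).
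\end{equation}

On a component of $\Omega\setminus\overline{E[f]}$ whose boundary does not meet $\pa\Omega$, the equilibrium has zero strain, and we take it to be zero. Set $q_f:=Q(e(u_{E[f]}))\circ\gamma_f$.

\begin{lemma}\label{elastic}
If $\delta$ is small, there is $K_0$ such that the following holds for all $f,g\in U$.
\begin{itemize}
\item[(i)] $u_{E[f]}$ has an extension $\tilde u_f$ to $\Omega$ with $\|\tilde u_f\|_{C^{3,\alpha}}\le K_0$. If $\|f\|_{C^{4,\alpha}}\le M$, then also $\|\tilde u_f\|_{C^{4,\alpha}}\le C(M)$.
\item[(ii)] $\|q_f\|_{C^2}\le C$ and $\|q_f-q_g\|_{C^2}\le C\|f-g\|_{C^{3,\alpha}}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma=\pa\Omega$, and let $D$ be the union of the components of $\Omega\setminus\overline{E_0}$ whose boundary meets $\Gamma$. The function $v_f=u_{E[f]}\circ\Phi_f$ equals $w_0$ on $\Gamma$ and satisfies $\int_D\mathbb A_f\nabla v_f:\nabla\phi=0$ for $\phi\in H$, where $\mathbb A_f$ is a smooth function of $\nabla\Phi_f$. In particular $\|\mathbb A_f-\mathbb A_g\|_{C^{2,\alpha}}\le C\|f-g\|_{C^{3,\alpha}}$. The form is coercive for $f=0$ by Korn's inequality, and hence uniformly coercive for $f\in U$ if $\delta$ is small.

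Now \eqref{schauder} with $k=3,4$ gives the bounds of (i) for $v_f$. Extend $v_f$ across $\pa E_0$ by a fixed extension operator, bounded in $C^{3,\alpha}$ and in $C^{4,\alpha}$, and compose with $\Phi_f^{-1}$. This proves (i).

Next apply \eqref{schauder} to $v_f-v_g$, with $\mathbb A=\mathbb A_f$ and $B=(\mathbb A_g-\mathbb A_f)\nabla v_g$. We get $\|v_f-v_g\|_{C^{3,\alpha}}\le C\|f-g\|_{C^{3,\alpha}}$. Since $q_f$ is a smooth function of $(\nabla v_f,\nabla\Phi_f)\circ\gamma_0$, (ii) follows.
\end{proof}

\subsection{The equation in coordinates}
For $f,g\in U$ and $\mu\in C^2(\T)$ define
\[
J_{g,f}:=|(\pi_g\circ\gamma_f)'|,\qquad
L_{g,f}\mu:=\frac1{b_{g,f}J_{g,f}}\Big(\frac{\mu'}{J_{g,f}}\Big)',\qquad
\W(g,f):=L_{g,f}(\kappa_f^\varphi-q_f).
\]
Thus $b_{g,f}L_{g,f}$ is the Laplace--Beltrami operator of $\pa E[g]$ in the parametrization $\pi_g\circ\gamma_f$. On the diagonal, $J_{g,g}=|\gamma_g'|$ and $b_{g,g}=\nu_g\cdot N$. A family $E[g(t)]$ has normal velocity $b_{g,g}\,\pa_tg$, so for such a family \eqref{flow} is equivalent to
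\begin{equation}\label{pde}
\pa_tg=\W(g,g).
\end{equation}

\begin{lemma}\label{structure}
If $\delta$ is small, then
\[
L_{g,f}\kappa^\varphi_f=-a_{g,f}f''''+\ell_{g,f},\qquad a_{0,0}=1,
\]
where $a$, $\ell$ and the coefficients of $L$ are bounded continuous maps from $U\times U$ to $C^1(\T)$. For $g=f$ they are Lipschitz functions of $(f,f',f'',f''')$, uniformly in $x$. Moreover $\W:U\times U\to C^0(\T)$ is continuous.
\end{lemma}

\begin{proof}
By \eqref{cont}, $b$ and $J$ are continuous from $U\times U$ to $C^2(\T)$. They are positive at $(0,0)$, hence bounded away from zero for small $\delta$. From $\kappa_f=-\nu_f\cdot\gamma_f''/|\gamma_f'|^2$ we get $\kappa_f^\varphi=-p_ff''-\tilde p_f$, where
\[
p_f=\frac{\omega(\nu_f)}{|\gamma_f'|^2}\,\nu_f\cdot N,\qquad
\tilde p_f=\frac{\omega(\nu_f)}{|\gamma_f'|^2}\,\nu_f\cdot(\gamma_0''+2f'N'+fN'').
\]
Both involve only $f$ and $f'$, and are continuous from $U$ to $C^3(\T)$. Applying $L_{g,f}$ gives the formula, with $a_{g,f}=p_f/(b_{g,f}J_{g,f}^2)$, and $a_{0,0}=1$ by \eqref{speed}. Boundedness follows from continuity at $(0,0)$ after reducing $\delta$. For $g=f$ all coefficients are smooth functions of $f,\dots,f'''$ and of the derivatives of $\gamma_0$ and $N$ up to order four. The last assertion follows using Lemma \ref{elastic}(ii).
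\end{proof}

\section{Preliminary estimates}\label{sec:step}

This section treats one step of the scheme. Let $\K$ be the closure in $C^4(\T)$ of the convex set
\[
\K_0:=\Big\{\int_0^\infty e^{-tA}\rho(t)\,dt:\ \rho\in C^0([0,\infty)\times\T),\ \sup_t\|\rho(t)\|_{C^{0,\alpha}}\le1\Big\}.
\]
We shall see that $\K$ lies between two balls of $C^{4,\alpha}(\T)$. The point of the next theorem is that the same $M$ appears in the hypothesis and in the conclusion.

\begin{theorem}\label{onestep}
Let $\delta$ be small, depending only on the data, and let $K_{el}\ge K_0$. There are $M_0,\beta_0>0$ such that for all $M\ge M_0$ and $\beta\in(0,\beta_0)$ there is $h_0>0$ with the following property. Suppose that $h\le h_0$, $g\in M\K$ and $\|g\|_{C^4}\le\delta/2$. Then problem \eqref{step} with $E=E[g]$ has a minimizer, and every minimizer has the form $E[f]$ with
\begin{equation}\label{euler}
f\in M\K\cap U,\qquad f-g=h\,\W(g,f).
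\end{equation}
\end{theorem}

\subsection{Minimality estimate}

\begin{lemma}\label{calibration}
For every $\Lambda>0$ there are $\beta_0\in(0,r)$ and $h_1>0$ with the following property. Let $\beta<\beta_0$, $h\le h_1$ and $\|q\|_{C^2(\overline\Omega)}\le\Lambda$. Let $f,g\in U$ satisfy $\|f-g\|_\infty\le\beta$ and
\begin{equation}\label{frozen}
f-g=h\,L_{g,f}(\kappa^\varphi_f-q\circ\gamma_f).
\end{equation}
Set $E=E[g]$. Then $F=E[f]$ is the only minimizer of
\[
\mathcal J(G):=P_\varphi(G)+\int_{\Omega\setminus G}q\,dz+\frac1{2h}d_{H^{-1}}(G,E)^2
\]
among the sets $G$ with $G\Delta E\subset\I_\beta(\pa E)$.
\end{lemma}

\begin{proof}
The set $F$ is admissible by \eqref{between}. We use the normal coordinates $(x,t)$ of $E$ and write $\pi=\pi_E$, $m=\nabla d_E$, $n=\nabla d_F$. Define $v\in C^2(\pa E)$ by
\[
v\circ\pi=\kappa^\varphi_F-q\quad\text{on }\pa F .
\]
By \eqref{xi}, equation \eqref{frozen} says that $\xi_{F,E}=h\,\pa_\tau^2v$.

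Let $G$ be admissible, with $\mathcal J(G)<\infty$. Put $\zeta=\xi_{G,E}-\xi_{F,E}$ and $w=\pa_\tau^{-1}\zeta$, so that $|\zeta|+|w|\le C\beta$. Write $\|w\|=\|w\|_{L^2(\pa E)}$ and
\[
\X:=\int_{\pa^*G}|\nu_G-n|^2\,d\Ha^1,\qquad \D:=\int_{G\Delta F}|d_F|\,dz .
\]
By \eqref{close},
\begin{equation}\label{tilt}
\nu_G\cdot m=1-\tfrac12|\nu_G-m|^2\ge\tfrac12-|\nu_G-n|^2\quad\text{on }\pa^*G .
\end{equation}

\smallskip
\noindent\textit{Step 1:} We show that
\begin{equation}\label{step1}
\mathcal J(G)-\mathcal J(F)\ge\frac{c_\varphi}2\X+\frac{\|w\|^2}{2h}-C(\Lambda)\D .
\end{equation}
By \eqref{primitive},
\[
\frac{d_{H^{-1}}(G,E)^2-d_{H^{-1}}(F,E)^2}{2h}=\frac{\|h\pa_\tau v+w\|^2-\|h\pa_\tau v\|^2}{2h}=\frac{\|w\|^2}{2h}-\int_{\pa E}v\zeta\,d\Ha^1,
\]
and the last integral equals $\int(\chi_G-\chi_F)\,v\circ\pi\,dz$. The field $X=\nabla\varphi(n)$ satisfies $X\cdot\nu_F=\varphi(\nu_F)$ on $\pa F$. Hence the divergence theorem gives
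\[
\mathcal J(G)-\mathcal J(F)=\int_{\pa^*G}\big(\varphi(\nu_G)-X\cdot\nu_G\big)\,d\Ha^1+\frac{\|w\|^2}{2h}+\int(\chi_G-\chi_F)(\div X-q-v\circ\pi)\,dz .
\]
The first term is at least $\frac{c_\varphi}2\X$ by \eqref{convex}. The function $\div X-q-v\circ\pi$ vanishes on $\pa F$ by \eqref{kappa}. Its $t$-derivative is bounded by $C(\Lambda)$, because $v\circ\pi$ does not depend on $t$. Since $\pa_td_F=m\cdot n\ge\frac34$, this function is bounded in absolute value by $C(\Lambda)|d_F|$. This proves \eqref{step1}.

\smallskip
\noindent\textit{Step 2:} We show that
\begin{equation}\label{step2}
\D\le2\X^{1/2}\|w\circ\pi\|_{L^2(\pa^*G)}+C\beta^2\X .
\end{equation}
The Lipschitz field $Y=(w\circ\pi)\,n^\perp$ is tangent to $\pa F$. Since $\div n^\perp=0$ and $\nabla(w\circ\pi)=\zeta\,m^\perp/(1+t\kappa_E)$, we have $\div Y=\zeta\,m\cdot n/(1+t\kappa_E)$. Consider the integrals along the normal segment through $x$,
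\[
I(x):=\zeta(x)\int(\chi_G-\chi_F)\,m\cdot n\,dt,\qquad \D(x):=\int|\chi_G-\chi_F|\,|d_F|\,(1+t\kappa_E)\,dt .
\]
Then $\int_{\pa E}\D(x)\,d\Ha^1=\D$. The divergence theorem for $Y$ gives
\[
\int_{\pa E}I\,d\Ha^1=\int_{\pa^*G}(w\circ\pi)\,n^\perp\cdot(\nu_G-n)\,d\Ha^1\le\X^{1/2}\|w\circ\pi\|_{L^2(\pa^*G)} .
\]

Call $x$ \emph{good} if the step function in (S) has no upward jump. For good $x$ the slice of $G$ has the form $\{t<t_0\}$, while that of $F$ is $\{t<\psi(x)\}$. So $\chi_G-\chi_F$ is a constant $\pm1$ on an interval of length $\lambda=|t_0-\psi(x)|$ and vanishes elsewhere. Consequently $\zeta(x)$ has the same sign, $|\zeta(x)|\ge\lambda/2$, and $I(x)\ge\frac38\lambda^2$. As $|d_F|\le|t-\psi(x)|$, we obtain $\D(x)\le\frac34\lambda^2\le2I(x)$.

For the remaining $x$ we use only $\D(x)+2|I(x)|\le C\beta^2$. By (S) and \eqref{tilt}, almost all of them lie in the image under $\pi$ of $\{z\in\pa^*G:|\nu_G-n|^2\ge\frac12\}$. Since $\pi$ is Lipschitz, this image has length at most $C\X$. Integrating over $\pa E$ proves \eqref{step2}.

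\smallskip
\noindent\textit{Step 3:} Conclusion. The Lipschitz field $Z=(w\circ\pi)^2\,m/(1+t\kappa_E)$ is divergence free, so it has the same flux through $\pa E$ and $\pa^*G$. By \eqref{tilt},
\[
\|w\|^2=\int_{\pa^*G}Z\cdot\nu_G\,d\Ha^1\ge\tfrac13\|w\circ\pi\|^2_{L^2(\pa^*G)}-C\beta^2\X .
\]
Together with \eqref{step2}, this yields
\begin{equation}\label{step3}
\D\le C\X^{1/2}\|w\|+C\beta\X .
\end{equation}
Insert \eqref{step3} into \eqref{step1} and use Young's inequality. If $\beta_0$ and $h_1$ are small, we find
\[
\mathcal J(G)-\mathcal J(F)\ge\Big(\frac{c_\varphi}2-C(\Lambda)(\beta+h)\Big)\X\ge\frac{c_\varphi}4\X .
\]
So $F$ is a minimizer. If $G$ is another one, then $\X=0$. Hence $\D=0$ by \eqref{step3}, and $G=F$.
\end{proof}

\subsection{Estimate for the height function}

\begin{lemma}\label{invariant}
The set $\K$ has the following properties.
\begin{itemize}
\item[(i)] There is $C_*\ge1$ such that $\|g\|_{C^{4,\alpha}}\le C_*$ for all $g\in\K$. In particular, $\K$ is compact in $C^4$.
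\item[(ii)] If $\|Ag\|_{C^{0,\alpha}}\le1$, then $g\in\K$.
\item[(iii)] If $g\in\K$, $\|R\|_{C^{0,\alpha}}\le1$ and $h>0$, then $(1+hA)^{-1}(g+hR)\in\K$.
\end{itemize}
\end{lemma}

\begin{proof}
Regard functions on each circle as periodic functions on $\R$. Then $e^{-tA}$ is the convolution with $e^{-t}t^{-1/4}k(t^{-1/4}\,\cdot)$, where $k$ is the Schwartz function with Fourier transform $e^{-\xi^4}$. The derivatives of $k$ have zero integral. Hence, if $\|\rho\|_{C^{0,\alpha}}\le1$,
\[
\|e^{-tA}\rho\|_\infty\le Ce^{-t},\qquad\|\pa_x^je^{-tA}\rho\|_\infty\le Ce^{-t}t^{(\alpha-j)/4}\quad(1\le j\le5).
\]
So every $g\in\K_0$ satisfies $\|g\|_{C^4}\le C$ and
\[
|g''''(x)-g''''(y)|\le C\int_0^\infty\min\big\{t^{(\alpha-4)/4},\,|x-y|\,t^{(\alpha-5)/4}\big\}\,dt\le C|x-y|^\alpha .
\]
These bounds pass to the closure, which proves (i). For (ii), take $\rho(t)\equiv Ag$.

It is enough to prove (iii) for $g=\int_0^\infty e^{-tA}\rho(t)\,dt\in\K_0$. From $(1+hA)^{-1}=\frac1h\int_0^\infty e^{-s/h}e^{-sA}\,ds$ we get
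\[
(1+hA)^{-1}(g+hR)=\int_0^\infty e^{-tA}\Big[e^{-t/h}R+\frac1h\int_0^te^{-s/h}\rho(t-s)\,ds\Big]dt .
\]
The bracket is an average of functions in the unit ball of $C^{0,\alpha}$, so it belongs to that ball.
\end{proof}

By Lemma \ref{structure} we can reduce $\delta$ one last time so that
\begin{equation}\label{small}
\|a_{g,f}-1\|_{C^{0,\alpha}}\le\frac1{2C_*}\qquad\text{for all }f,g\in U .
\end{equation}

\begin{proof}[Proof of Theorem \ref{onestep}]
\textit{Step 1:} Freezing the elastic term. For small $h$ the class $\mathcal A_h$ contains $\tilde u_0$, by Lemma \ref{elastic}(i). It is compact in $C^1(\overline\Omega)$, so $\mathcal E_h$ is well defined and continuous for $L^1$ convergence of sets. The function $d_{H^{-1}}(\cdot,E)$ is a supremum of continuous functions, hence lower semicontinuous. By the direct method, \eqref{step} has a minimizer.

Let $G$ be any minimizer, let $u\in\mathcal A_h$ attain $\mathcal E_h(G)$, and set $q=Q(e(u))$. Then $\|q\|_{C^{2,\alpha}(\overline\Omega)}\le\Lambda:=CK_{el}^2$. For every set $G'$ we have $\mathcal E_h(G')\le\int_{\Omega\setminus G'}q$, with equality for $G'=G$. So $G$ also minimizes the functional $\mathcal J$ of Lemma \ref{calibration}. We take $\beta_0$ from that lemma.

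\smallskip
\noindent\textit{Step 2:} Solving \eqref{frozen}. The set $\mathcal B=M\K\cap U$ is nonempty, convex and compact in $C^4$. For $f\in\mathcal B$ put
\[
R(f):=L_{g,f}(\kappa^\varphi_f-q\circ\gamma_f)+Af=(1-a_{g,f})f''''+f+\ell_{g,f}-L_{g,f}(q\circ\gamma_f).
\]
Equation \eqref{frozen} says that $f$ is a fixed point of
\[
S(f):=(1+hA)^{-1}\big(g+hR(f)\big).
\]
The map $R:\mathcal B\to C^0$ is continuous by Lemma \ref{structure}. The operator $(1+hA)^{-1}$ is bounded from $C^0(\T)$ to $C^4(\T)$, so $S:\mathcal B\to C^4$ is continuous. By Lemma \ref{structure}, Lemma \ref{invariant}(i) and \eqref{small}, there is $C_1$, depending only on the data, such that
\[
\|R(f)\|_{C^{0,\alpha}}\le\tfrac12M+C_1(1+\Lambda)\le M\qquad\text{if }M\ge M_0:=2C_1(1+\Lambda).
\]
Hence $S(f)\in M\K$ by Lemma \ref{invariant}(iii). Moreover $S(f)-g=h\big(R(f)-AS(f)\big)$, so by \eqref{interp}
\[
\|S(f)-g\|_\infty\le CMh\le\beta,\qquad\|S(f)-g\|_{C^4}\le CMh^{1/17}\le\delta/2
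\]
for $h\le h_0(M,\beta)$. Thus $S$ maps $\mathcal B$ into itself. By Schauder's theorem it has a fixed point $f$, and $\|f-g\|_\infty\le\beta$.

\smallskip
\noindent\textit{Step 3:} Identification. If $h_0\le h_1$, Lemma \ref{calibration} gives $G=E[f]$. By Lemma \ref{elastic}(i), $\tilde u_f\in\mathcal A_h$ as soon as $C(M)\le K_{el}h^{-1/4}$. The energy of $u$ in $\Omega\setminus G$ is then at most that of the free equilibrium $u_G$. Since $Q$ is strictly convex, $e(u)=e(u_G)$ in $\Omega\setminus\overline G$, and by continuity also on $\pa G$. So $q\circ\gamma_f=q_f$, and \eqref{frozen} becomes \eqref{euler}.
\end{proof}

\section{Iteration}\label{sec:iteration}

We call $g_0,\dots,g_n\in M\K\cap U$ a \emph{discrete orbit} if $g_k-g_{k-1}=h\W(g_{k-1},g_k)$ for $1\le k\le n$. Its \emph{interpolant} is the piecewise affine map $g^h:[0,nh]\to M\K\cap U$ with $g^h(kh)=g_k$. A map $g:[0,T]\to U$ is an \emph{$\eps$-solution} if it is continuous in $C^4$, piecewise $C^1$ with values in $C^0$, and satisfies $\|\pa_tg-\W(g,g)\|_\infty\le\eps$.

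\begin{lemma}\label{consistency}
Every discrete orbit satisfies
\begin{equation}\label{holder}
\|g_k-g_j\|_{C^4}\le C(M)\,(h|k-j|)^{1/17}.
\end{equation}
Its interpolant is an $\eps_M(h)$-solution, where $\eps_M(h)$ does not depend on the orbit and tends to $0$ as $h\to0$.
\end{lemma}

\begin{proof}
On the compact set $(M\K\cap U)^2$, the map $\W$ is bounded and uniformly continuous with values in $C^0$. Boundedness gives $\|g_k-g_j\|_\infty\le C(M)h|k-j|$, and \eqref{holder} follows from \eqref{interp}. For $t\in((k-1)h,kh)$ we have $\pa_tg^h=\W(g_{k-1},g_k)$, and both arguments are within $C(M)h^{1/17}$ of $g^h(t)$ in $C^4$. Uniform continuity gives the second assertion.
\end{proof}

\begin{lemma}\label{stability}
If $g$ and $\tilde g$ are $\eps$-solutions on $[0,T]$, then
\[
\sup_{[0,T]}\|g-\tilde g\|_{H^2}\le Ce^{CT}\big(\|g(0)-\tilde g(0)\|_{H^2}+\eps\big).
\]
\end{lemma}

\begin{proof}
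Let $\phi=g-\tilde g$. By Lemma \ref{structure}, Lemma \ref{elastic}(ii) and the bound $\|\tilde g''''\|_\infty\le\delta$,
\[
\pa_t\phi=-a_{g,g}A\phi+B,\qquad\|B\|_\infty\le C\|\phi\|_{C^{3,\alpha}}+2\eps .
\]
Multiply by $A\phi$ and integrate. The operator $A$ is symmetric, and $a_{g,g}\ge\frac12$ by \eqref{small}. Using Young's inequality and then \eqref{interp}, we obtain
\[
\frac12\frac d{dt}\int_\T\phi A\phi\,dx\le-\frac14\|A\phi\|_{L^2}^2+C\|\phi\|_{C^{3,\alpha}}^2+C\eps^2\le C\|\phi\|_{L^2}^2+C\eps^2 .
\]
Since $\int_\T\phi A\phi\,dx=\|\phi''\|_{L^2}^2+\|\phi\|_{L^2}^2$, Gr\"onwall's lemma concludes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K_{el}\ge K_0$, and take $M=M_0$, $\beta_0$ and $h_0$ from Theorem \ref{onestep}. Choose $T>0$ so that $C(M)T^{1/17}\le\delta/2$, with the constant of \eqref{holder}. Note that $T$ does not depend on $\beta$ or $h$.

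\smallskip
\noindent\textit{Step 1:} Uniform bounds. Start from $g_0=0\in M\K$. Suppose that $kh\le T$ and that $E^{h,\beta}_{jh}=E[g_j]$ for a discrete orbit $g_0,\dots,g_k$. Then $\|g_k\|_{C^4}\le\delta/2$ by \eqref{holder}. By Theorem \ref{onestep} the next set exists and, whichever minimizer is chosen, it extends the orbit. So the scheme and the interpolant $g^h$ are defined on all of $[0,T]$.

\smallskip
\noindent\textit{Step 2:} Convergence. By Lemmas \ref{consistency} and \ref{stability}, any two such interpolants satisfy
\[
\sup_{[0,T]}\|g^h-g^{h'}\|_{H^2}\le Ce^{CT}\big(\eps_M(h)+\eps_M(h')\big),
\]
even if they come from different values of $\beta$. They are bounded in $C^{4,\alpha}$. By \eqref{interp}, $g^h$ therefore converges in $C^0([0,T],C^4)$ as $h\to0$, to a limit $g$ that is independent of $\beta$ and of the minimizers. Lemma \ref{consistency} and the continuity of $\W$ give $g(t)=\int_0^t\W(g,g)\,ds$. So $g\in C^1([0,T],C^0)$ solves \eqref{pde}, and $E[g(t)]$ is a classical solution of \eqref{flow} starting from $E_0$. By \eqref{holder}, also $g_{\lfloor t/h\rfloor}\to g(t)$ in $C^4$, uniformly on $[0,T]$.

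\smallskip
\noindent\textit{Step 3:} Normal graphs. By \eqref{subgraph}, for $f\in U$ the curve $\pa E[f]$ is the normal graph over $\pa E_0$ of
\[
\Psi(f):=d_{E_0}\circ\gamma_f\circ(\pi_{E_0}\circ\gamma_f)^{-1},
\]
and $\|\Psi(f)\|_\infty\le\delta=:\sigma_1$. Since $E_0$ is of class $C^5$, both $d_{E_0}$ and $\pi_{E_0}$ are $C^4$ on $\mathcal N$. Hence $\Psi:U\to C^4(\pa E_0)$ is continuous. On the compact set $M\K\cap U$ it is uniformly continuous, and bounded by some $C_0$. The theorem follows with $f^{h,\beta}(t)=\Psi(g_{\lfloor t/h\rfloor})$ and $f^\beta(t)=\Psi(g(t))$.
\end{proof}

\section{Convergence to the global solution}\label{sec:global}

The same lemmas give the result of \cite[Section 7]{Kubin}. The theorem below applies to the smooth solution of \cite{FJM18} starting from $E_0$, for every $T$ smaller than its maximal time of existence.

\begin{theorem}
Let $\{E_t\}_{t\in[0,T]}$ be a classical solution of \eqref{flow} whose sets are of class $C^5$. For every sufficiently large $K_{el}$ there is $\beta(T)>0$ such that, for $\beta<\beta(T)$, we have $\pa E^{h,\beta}_t\to\pa E_t$ in $C^4$ as $h\to0$, uniformly on $[0,T]$.
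\end{theorem}

\begin{proof}
Each $E_s$ can replace $E_0$ in Section \ref{sec:chart}. This gives a chart with its own constants $\delta$ and $K_0$. For $t$ near $s$, the implicit function theorem gives $E_t=E[g(t)]$ in this chart, where $g$ solves \eqref{pde} and $\|g(t)\|_{C^4}\le\delta/4$. By compactness there are times $0=t_0<\dots<t_n=T$ such that each $[t_{i-1},t_i]$ is covered by one chart in this way. Let $K_{el}$ exceed the $n$ constants $K_0$, and let $\beta(T)$ be the least of the $n$ constants $\beta_0$.

We show by induction on $i$ that, on $[t_{i-1},t_i]$, the height functions of $E^{h,\beta}_t$ in the $i$-th chart are bounded in $C^{4,\alpha}$ and converge uniformly to $g(t)$ in $C^4$. At $t=t_{i-1}$ this is clear if $i=1$. If $i>1$, it follows from the previous interval, because the changes of coordinates are of class $C^5$.

Call $g_0$ the height function of $E^{h,\beta}_{t_{i-1}}$. By Lemma \ref{invariant}(ii) there is $M\ge M_0$ such that $g_0\in M\K\cap U$ for all small $h$. Suppose that the next $k$ steps of the scheme form a discrete orbit $g_0,\dots,g_k$, with $kh\le t_i-t_{i-1}$. By Lemmas \ref{consistency} and \ref{stability},
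\[
\|g_k-g(t_{i-1}+kh)\|_{H^2}\le Ce^{CT}\big(\|g_0-g(t_{i-1})\|_{H^2}+\eps_M(h)\big).
\]
The right-hand side does not depend on $k$ and tends to $0$. Both functions on the left lie in the compact subset $M\K\cup g([t_{i-1},t_i])$ of $C^4$, so their difference tends to $0$ in $C^4$ as well, uniformly in $k$. For small $h$ we thus have $\|g_k\|_{C^4}\le\delta/2$, and Theorem \ref{onestep} extends the orbit by one step. So the orbit covers $[t_{i-1},t_i]$. This estimate, \eqref{holder} and the uniform continuity of $g$ give the convergence on that interval.
\end{proof}

\end{document}
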